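# An elementary proof of the classification of shuffle groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Zhang, Zhang and Zhu determined the group generated by the perfect shuffles of $k\ge3$ piles of $n$ cards. Their proof, and a later one by Marsh, depend on the classification of finite simple groups. We give a short, self-contained proof that uses only undergraduate group theory and no computer calculation.

## 1. Introduction

Write $[m]=\{0,\dots,m-1\}$ and $S_m=\operatorname{Sym}([m])$. Permutations act on the right, and $g^h=h^{-1}gh$. The *support* of a permutation is the set of points it moves.

Fix $k\ge3$ and $n\ge1$, and put $N=kn$. The deck $[N]$ is divided into the *piles* $P_j=\{jn+i: i\in[n]\}$ for $j\in[k]$. The standard shuffle $\sigma$ and the pile permutations $\rho_\tau$, for $\tau\in S_k$, are defined by
$$(jn+i)^\sigma=ik+j,\qquad (jn+i)^{\rho_\tau}=j^\tau n+i .$$
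The *shuffle group* is $G=G_{k,kn}=\langle\sigma,\rho_\tau:\tau\in S_k\rangle$.

**Theorem** ([7, Theorem 1.5]). *Let $k\ge3$.*

- (a) *If $N=k^m$, then $G=S_k\wr C_m$ in product action.*
- (b) *If $k=4$ and $N=2^m$ with $m$ odd, then $G=\mathrm{AGL}(m,2)$.*
- (c) *If $n$ is not a power of $k$, and either $n$ is odd or both $n/2$ and $k(k-1)/2$ are odd integers, then $G=S_N$.*
- (d) *In all other cases, $G=A_N$.*

**Previous work.** Diaconis, Graham and Kantor [3] solved the problem for two piles. Medvedoff and Morrison [5] proved (a) and found the parities of the generators. Cohen, Harmse, Morrison and Wright [2] proved (b) and conjectured the rest, extending conjectures in [5]. Amarra, Morgan and Praeger [1] proved the conjecture when $k>n$, when $k$ and $n$ are powers of one integer, and when $k$ is a power of $2$.

We know of two proofs of the full theorem.

- Xia, Zhang, Zhang and Zhu [7] (see also [8]) prove 2-transitivity by a long case analysis of base-$k$ digits. They then use the classification of 2-transitive groups, several theorems on fixed point ratios, the structure of involution centralisers in symplectic and orthogonal groups, and a computer calculation for $k=3$, $n\le92$.
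- Marsh [4] proves a stronger theorem, in which only cyclic permutations of the piles are allowed. He proves 2-transitivity using a digraph on digits. He then applies the Burness–Guralnick theorems on fixed point ratios, with further work for $k=3$.

Both proofs rely on the classification of finite simple groups.

**What is new.** We prove the whole theorem without that classification, without a computer, and without quoting any result on shuffles. To our knowledge this is the first classification-free proof. We do not reprove Marsh's cyclic strengthening. The proof has three parts.

1. Two short lemmas give 2-transitivity, together with elements that cut individual piles (§4).
2. If $k\nmid n$, one explicit commutator is a double transposition or a 5-cycle (§5).
3. If $k\mid n$, a commutator of cuts is supported in a single pile, and an extremal argument then gives a 3-cycle (§6).

**Borrowed ideas.** The factorisation $n=k^st$, and conjugation by $\sigma$ to reach other digits, are used in [7]. Cuts of two piles in opposite directions appear in [4, §3], where they serve to prove 2-transitivity and to supply a large fixed point ratio. Isolating one factor of a direct product by a commutator is a standard device. Lemma 1 is classical and goes back to Jordan. Step 2 of §6 is a direct proof, for our group, of a special case of a theorem of Marggraff; see [6, §13].

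## 2. Recognising the alternating group

Let $L$ be a 2-transitive group on a finite set $\Omega$. We use two immediate facts.

**(T1)** If $J\subset\Omega$ and $1<|J|<|\Omega|$, then $0<|J\cap J^g|<|J|$ for some $g\in L$. Indeed, fix one point of $J$ and move another out of $J$.

**(T2)** A nontrivial subgroup of $\operatorname{Sym}(\Omega)$ normalised by $L$ is transitive. Indeed, some two distinct points lie in the same orbit, so any two do.

**Lemma 1.** *A 2-transitive group $L$ contains $\operatorname{Alt}(\Omega)$ in each of the following cases:*

- (i) *$L$ contains a 3-cycle;*
- (ii) *$L$ contains two elements whose supports meet in exactly one point;*
- (iii) *$|\Omega|\ge10$ and $L$ contains a double transposition or a 5-cycle.*

*Proof.* (i) Take $S$ maximal with $|S|\ge3$ and $\operatorname{Alt}(S)\le L$. If $S\neq\Omega$, some 3-cycle $c\in L$ sends a point of $S$ to a point $x\notin S$, and then $S\cup S^c=S\cup\{x\}$. The group $\langle\operatorname{Alt}(S),\operatorname{Alt}(S^c)\rangle$ is transitive on this set, and its stabiliser of $x$ is $\operatorname{Alt}(S)$. So it equals $\operatorname{Alt}(S\cup\{x\})$, contradicting maximality.

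(ii) If the supports of $g$ and $h$ meet only in $x$, then $g^{-1}g^h=(x^g\ x^h)(x\ x^h)$ is a 3-cycle.

(iii) Suppose a double transposition in $L$ has support $\{x\}\cup S$, where $|S|=3$. The average of $|S\cap S^g|$ over $g\in L_x$ is $9/(|\Omega|-1)\le1$, and the value at $g=1$ is $3$. So the value $0$ occurs, and (ii) applies.

Now suppose $c\in L$ is a 5-cycle with support $S$. By (T1), some conjugate $d$ of $c$ has support $T$ with $0<|S\cap T|<5$. Every nonempty proper subset of $\mathbb Z_5$ is an arithmetic progression. So, after replacing $d$ by a power, the points of $S\cap T$ are consecutive in the cycle $d$. Then $|S\cup S^d|=6$, and $\langle c,c^d\rangle$ is a transitive subgroup of $\operatorname{Alt}(S\cup S^d)\cong A_6$. It has even order, so it contains an involution, which must be a double transposition. ∎

## 3. Coordinates and the easy parts

Identify $[a]\times[b]$ with $[ab]$ by $(x,y)\mapsto xb+y$. This identification is associative. For $f\in S_a$ and $g\in S_b$ it defines $f\times g\in S_{ab}$. Write $1_a$ for the identity of $S_a$.

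In this notation $\rho_\tau=\tau\times1_n$, and $\sigma$ is the map $[k]\times[n]\to[n]\times[k]$ that exchanges the two coordinates. Hence
$$(\tau\times f)^\sigma=f\times\tau\qquad(\tau\in S_k,\ f\in S_n).\tag{1}$$

Write $n=k^st$ with $k\nmid t$. Case (a) of the theorem is $t=1$, and case (b) is $(k,t)=(4,2)$. We include the known short arguments for these cases and for parity.

**Case (a).** On $[N]=[k]^m$, the shuffle $\sigma$ rotates the coordinates and $\rho_\tau$ applies $\tau$ to the first coordinate. These maps generate $S_k\wr C_m$.

**Case (b).** On $[N]=\mathbb F_2^m$, the shuffle $\sigma$ rotates the coordinates by two places, and the $\rho_\tau$ act as $S_4=\mathrm{AGL}(2,2)$ on the first two coordinates. So $G\le\mathrm{AGL}(m,2)$. As $m$ is odd, $G$ contains the rotation by one place. It also contains the swap of the first two coordinates, and hence all coordinate permutations. Conjugating the maps $x_1\mapsto x_1+1$ and $x_1\mapsto x_1+x_2$ by these gives all coordinate translations and elementary transvections, which generate $\mathrm{AGL}(m,2)$.

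**Parity.** If $\tau$ is a transposition, then $\rho_\tau$ is a product of $n$ transpositions. The inversions of $\sigma$ are the pairs $(j,i),(j',i')$ with $j<j'$ and $i>i'$, so there are $\binom k2\binom n2$ of them. Thus $G\not\le A_N$ exactly when $n$ is odd or both $n/2$ and $\binom k2$ are odd integers.

It therefore remains to prove the following.

**Proposition.** *If $t>1$ and $(k,t)\ne(4,2)$, then $G\ge A_N$.*

We assume these hypotheses from now on.

## 4. Cuts and 2-transitivity

We first work with a deck of $kt$ cards.

**Lemma 2.** *The group $H=\langle\tau\times1_t,\ 1_t\times\tau:\tau\in S_k\rangle\le S_{kt}$ is 2-transitive. For every $v\in\mathbb Z_t^k$ with $\sum_j v_j=0$, it contains the permutation*
$$c_v:(i,j)\mapsto(i+v_j\bmod t,\ j)\quad\text{of }[t]\times[k].$$

*Proof.* Regard the cards as residues modulo $kt$. For $j\in\mathbb Z_k$, let $w_j$ swap $x-1$ and $x$ for every $x\equiv j\pmod k$. If $j\ne0$, then $w_j=1_t\times(j-1\ \ j)\in H$. The translation $x\mapsto x+t$ lies in $H$ and conjugates $w_{-t}$ to $w_0$. Since $k\nmid t$, it follows that $w_0\in H$.

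The product of $w_0$ and $1_t\times(0\ \ k-1)$ is $c_v$ with $v=(-1,0,\dots,0,1)$. Its conjugates under the elements $1_t\times\tau$ generate all the required $c_v$.

Since $k\ge3$, any two entries of $v$ can be prescribed. So the $c_v$ and the $1_t\times\tau$ can take any ordered pair of cards that are incongruent modulo $k$ to the cards $0,1$.

It remains to make two distinct congruent cards incongruent. The same elements take them to $\{0,d\}$ for some multiple $d$ of $k$, and also to $\{kt-d,0\}$. So we may assume $kt/2\le d<kt$. Then $d$ lies in one of the piles $1,\dots,k-1$ of this deck. Swap that pile with an adjacent pile other than pile $0$. This fixes $0$ and sends $d$ to $d\pm t\not\equiv0\pmod k$. ∎

Now return to the full deck. For each divisor $m$ of $N$, define the group
$$E_m=\{f\in S_m:\ 1_{N/m}\times f\in G\}.$$

**Lemma 3.** *We have $H\le E_{kt}$, and $E_m$ is 2-transitive for $m=kt,k^2t,\dots,k^{s+1}t$. In particular, $G=E_N$ is 2-transitive.*

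*Proof.* By (1), moving a factor $1_k$ from one end of a product to the other preserves membership in $G$. Doing this $s$ times to $\rho_\tau=\tau\times1_t\times1_{k^s}$ gives $1_{k^s}\times\tau\times1_t\in G$. Also $1_{k^s}\times1_t\times\tau=\rho_\tau^\sigma\in G$. So $H\le E_{kt}$, and $E_{kt}$ is 2-transitive.

Suppose that $m<N$ is in the list and $E_m$ is 2-transitive. The group $E_{km}$ contains $1_k\times E_m$ by definition, and it contains $E_m\times1_k$ by (1). View $[km]$ as $[k]\times[m/k]\times[k]$, where $m/k\ge t\ge2$. One copy of $E_m$ acts on the first two coordinates, and the other acts on the last two.

Two distinct triples differ in their first two coordinates or in their last two, so one of the copies can make their middle coordinates differ. Then $E_m\times 1_k$ takes them to triples $(0,0,z)$ and $(0,1,z')$. Finally $1_k\times E_m$ takes these to $(0,0,0)$ and $(0,1,0)$. So $E_{km}$ is 2-transitive. ∎

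For $f_0,\dots,f_{k-1}\in S_n$, write $(f_0,\dots,f_{k-1})$ for the permutation $(j,i)\mapsto(j,i^{f_j})$ of $[k]\times[n]$, which applies $f_j$ inside pile $j$. Put
$$u=1_{k^s}\times(0\ 1\ \cdots\ t-1)\in S_n,$$
an element of order $t$. By Lemmas 2 and 3, $G$ contains $1_{k^s}\times c_v$ whenever $\sum_j v_j=0$. Conjugating by $\sigma^{-1}$ gives the *cuts*
$$(u^{v_0},\dots,u^{v_{k-1}})\in G\qquad\text{whenever }\textstyle\sum_j v_j=0.\tag{2}$$

## 5. Proof of the Proposition when $k\nmid n$

Here $n=t$, and $u$ is the map $i\mapsto i+1\bmod n$. If $(k,n)=(3,2)$, then $G$ contains $(0\,1)(2\,3)$ by (2) and $(0\,1)(3\,4)$ by (1). Their product is a 3-cycle, so Lemma 1(i) applies. Since $(4,2)$ is excluded, we may now assume $N\ge10$.

Write $n=qk+r$ with $0<r<k$, and put $M=qk$ and $e=k-r$. Regard the cards as residues modulo $N$, so that the first and last piles are the intervals $[0,n)$ and $[-n,0)$. Call the $n$ intervals $[ik,ik+k)$ *rows*. By (1) and (2), $G$ contains
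$$b=1_n\times(0\ e)\qquad\text{and}\qquad g=(u^r,1,\dots,1,u^{-r})\,\rho_{(0\ k-1)}.$$
We compute the commutator $b\,b^g$.

The element $g$ swaps position $i$ of the first pile with position $i+r\bmod n$ of the last pile. So $g=g_1h$, where $g_1$ and $h$ are the order-preserving swaps
$$g_1:\ [0,M)\leftrightarrow[-M,0),\qquad h:\ [M,n)\leftrightarrow[-n,-M).$$
Now $g_1$ permutes whole rows, keeping the order within each, while $b$ performs the same transposition in every row. So $g_1$ commutes with $b$, and $b^g=b^h$.

The support of $h$ lies in the two rows with elements
$$x_j=-M-k+j\qquad\text{and}\qquad y_j=M+j\qquad(j\in[k]).$$
These rows are distinct. Indeed, their indices differ by $2q+1$, and $0<2q+1<n$ because $n\ge\max(2,3q+1)$. In these labels,
$$h=(x_e\ y_0)(x_{e+1}\ y_1)\cdots(x_{k-1}\ y_{r-1}).$$
Outside the two rows, $b$ and $b^h$ agree. On the two rows,
$$b=(x_0\ x_e)(y_0\ y_e),\qquad b^h=(x_0\ y_0)(x_e\ z),$$
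where $z=y_e^h$ equals $y_e$ if $e\ge r$ and equals $x_{2e}$ if $e<r$. Therefore
$$b\,b^g=\begin{cases}(x_0\ y_e)(x_e\ y_0)&\text{if }e\ge r,\\ (x_0\ x_{2e}\ x_e\ y_0\ y_e)&\text{if }e<r.\end{cases}$$
By Lemmas 3 and 1(iii), $G\ge A_N$. ∎

## 6. Proof of the Proposition when $k\mid n$

Now $s\ge1$, so $K=E_n$ is 2-transitive on $[n]$ by Lemma 3. By definition, $(f,\dots,f)\in G$ for every $f\in K$. Hence $K$ normalises the group
$$F=\{f\in S_n:\ (f,1,\dots,1)\in G\}.$$

**Step 1: $F$ is transitive.** By (T2), it suffices to show that $F\ne1$. Let $x$ and $y$ be $K$-conjugates of $u$. Conjugating cuts (2) by elements $(f,\dots,f)$ shows that $G$ contains
$$(x,x^{-1},1,\dots,1)\qquad\text{and}\qquad(y,1,y^{-1},1,\dots,1).$$
Taking their commutator gives $x^{-1}y^{-1}xy\in F$.

Suppose $F=1$. Then $U=\langle u^f:f\in K\rangle$ is abelian. It is transitive by (T2), and hence regular. By (1), $K$ contains $\beta=1_{n/k}\times(0\ 1)$, which fixes $(k-2)n/k>0$ points. Let $\omega$ be one of them, and identify $U$ with $[n]$ by $x\mapsto\omega^x$. The stabiliser $K_\omega$ then acts on $U$ by conjugation. This has two consequences.

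- The fixed points of $\beta$ form a subgroup of $U$, of index $k/(k-2)$. So $k\in\{3,4\}$.
- Since $K_\omega$ is transitive on $U\setminus\{1\}$, every nonidentity element of $U$ has the same order as $u$, namely $t$. So $t$ is prime and $n=|U|$ is a power of $t$.

As $k\mid n$, the number $k\in\{3,4\}$ is a power of $t$. As $k\nmid t$, this forces $(k,t)=(4,2)$, which is excluded. So $F$ is transitive.

**Step 2: finding a 3-cycle.** Call the images of $P_0$ under $G$ *packets*. Every pile is a packet. By Step 1, for each packet $Q$, the elements of $G$ supported in $Q$ act transitively on $Q$.

Choose two packets whose intersection $I$ is nonempty and as small as possible. By (T1) applied to $G$, we have $|I|<n$. We claim that $|I|=1$.

We may assume $I=P_0\cap Q$ for a packet $Q$. Choose $g\in G$ supported in $Q$ that sends a point of $I$ into $Q\setminus P_0$. Consider the packet
$$R=P_0^g=(P_0\setminus I)\cup I^g,$$
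and put $J=R\setminus P_0$. Then $0<|J|\le|I|$. By minimality, any pile that meets $J$ contains at least $|I|$ points of $J$. So $|J|=|I|$, and $J$ lies in a single pile. After permuting the piles other than $P_0$, we may assume $J\subset P_1$.

Suppose $|I|>1$. By (T1) applied to $K$, some $\kappa=(f,\dots,f)\in G$ satisfies $0<|J\cap J^\kappa|<|I|$. Let $\rho=\rho_{(0\ 2)}$. The packet $R$ consists of $J\subset P_1$ and part of $P_0$. The packet $R^{\kappa\rho}$ consists of $J^\kappa\subset P_1$ and part of $P_2$. Hence
$$R\cap R^{\kappa\rho}=J\cap J^\kappa,$$
which contradicts the minimality of $I$.

So two packets meet in exactly one point. Each of them supports an element of $G$ that moves this point. By Lemmas 3 and 1(ii), $G\ge A_N$. This completes the proof of the Proposition, and hence of the Theorem. ∎
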